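\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
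\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\db}{\check{\mathfrak b}}
\newcommand{\dn}{\check{\mathfrak n}}
\newcommand{\dt}{\check{\mathfrak t}}
\newcommand{\ns}{\boldsymbol s}
\newcommand{\nd}{\boldsymbol d}
\newcommand{\nq}{\boldsymbol q}
\newcommand{\lHom}{\mathcal Hom}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Lang}{Lang}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\title[Hyperquot schemes on elliptic curves]{Hyperquot schemes on elliptic curves:\\ motives and the commuting variety}
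\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the motivic partition functions of all hyperquot schemes of all split bundles on an elliptic curve, with no smoothness assumption. They are the coefficients of Macdonald difference operators. For the trivial bundle the cohomology is pure, and the partition function is the equivariant Hilbert series of the scheme of commuting matrices, times an explicit product. We then prove a version of this identity for every semisimple group $G$: maps from an elliptic curve to $G/B$ are counted by the Hilbert series of the commuting variety of the Langlands dual Lie algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $E$ be a vector bundle of rank $r$ on a smooth projective curve $C$. For $\ns=(s_1\leqslant\dots\leqslant s_l)$ and $\nd\in\ZZ^l$, the hyperquot scheme $\Quot_C(E,\ns,\nd)$ is the moduli space of chains of quotients
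\[
E\twoheadrightarrow T_l\twoheadrightarrow\cdots\twoheadrightarrow T_1,\qquad \rk T_i=s_i,\quad \deg T_i=d_i.
\]
Monavari and Ricolfi \cite{MR} computed the series of motives
\[
\sZ_{C,E,\ns}(\nq)=\sum_{\nd}\,[\Quot_C(E,\ns,\nd)]\,\nq^{\nd}
\]
for split $E$, assuming that these schemes are smooth and unobstructed. This extended work of Chen \cite{Ch} on $\mathbb P^1$.

The case of most interest in enumerative geometry is $E=\OO_C^{\oplus r}$, where the hyperquot scheme compactifies the space of maps from $C$ to a flag variety. In positive genus the assumption fails for this bundle. The schemes can be singular and reducible (Example~\ref{ex:reducible}), and the Bia\l ynicki-Birula theorem does not apply.

This paper solves the problem in genus one, in two directions.
\begin{enumerate}
\item We determine $\sZ_{C,E,\ns}$ for every split bundle, and more generally whenever the Harder--Narasimhan slopes of $E$ are integers. For the trivial bundle we also obtain all Hodge numbers.
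\item We identify the answer for the trivial bundle with the Hilbert series of the commuting variety, and we prove this identity in every Lie type.
\end{enumerate}
We do not treat higher genus. For $g\geqslant3$ even the Hodge--Deligne polynomials depend on the curve. Indeed, $\Quot_C(\OO^{\oplus2},1,2)$ is the union of $\mathbb P^1\times C^{(2)}$ and the space of degree two maps $C\to\mathbb P^1$, which is nonempty exactly when $C$ is hyperelliptic.

\subsection{Statements of the main results}
From now on $C$ is an elliptic curve. We work in $\cM=K_0(\mathrm{Var}_\CC)[\LL^{-1}]$ and write $\LL=uv$ and $[C]=(1-u)(1-v)$. This embeds $\ZZ[u+v,(uv)^{\pm1}]$ in $\cM$, as the Hodge--Deligne polynomial shows. The motivic zeta function of $C$ is
\[
\zeta(t)=\frac{P(t)}{(1-t)(1-\LL t)},\qquad P(t)=(1-ut)(1-vt).
\]

In Section~\ref{sec:ext} we collect the series $\sZ_{C,E,\ns}$, for all $\ns$ of length $l$, into one difference operator $\sD_E$ in variables $y_1,\dots,y_m$, where $m=l+1$. Let $\tau_j$ be the shift $y_j\mapsto\LL^{-1}y_j$. Macdonald's Pieri operators
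\begin{equation}\label{eq:Mn}
\sM_n=\sum_{\substack{J\subset\{1,\dots,m\}\\ |J|=n}}\ \prod_{\substack{j\in J,\ i\notin J\\ i>j}}\zeta(y_i/y_j)\ \prod_{j\in J}\tau_j
\end{equation}
commute, so $e_n\mapsto\sM_n$ defines a homomorphism $\Phi$ on symmetric functions. For a partition $\mu$, let $U_\mu$ be the unipotent bundle of Jordan type $\mu$, and let $\widetilde H_\mu$ be the modified Hall--Littlewood function with parameter $\LL$. Thus $U_{(1^r)}=\OO^{\oplus r}$.

\begin{thm}[Theorem~\ref{thm:mac}]\label{A}
For every partition $\mu$ one has $\sD_{U_\mu}=\Phi(\widetilde H_\mu)$. For every bundle $E$ with integral Harder--Narasimhan slopes, $\sD_E$ is the explicit product \eqref{eq:general} of twists of these operators.
\end{thm}

For a reductive Lie algebra $\mathfrak h$, let $\mathfrak C_{\mathfrak h}\subset\mathfrak h\times\mathfrak h$ be the scheme of commuting pairs. It is normal and Cohen--Macaulay \cite{SY}. Its $K$-polynomial is
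\[
\sK_{\mathfrak h}(x)=\ch\CC[\mathfrak C_{\mathfrak h}]\,/\,\ch\CC[\mathfrak h\times\mathfrak h].
\]
Here $x$ lies in a maximal torus, and linear functions on the two factors carry additional weights $u^{-1}$ and $v^{-1}$. We write $\sK_r=\sK_{\mathfrak{gl}_r}$ and set
\[
\eta(t)=\frac{(1-t/u)(1-t/v)\bigl(1-1/(uvt)\bigr)}{1-t}.
\]

\begin{thm}[Theorems~\ref{thm:trivial}, \ref{thm:quot} and \ref{thm:pure}]\label{B}
Set $s_{l+1}=r$ and $x_a=\LL^{1-a}\prod_{i\leqslant l,\ s_i\geqslant a}q_i$ for $a=1,\dots,r$. Then
\[
\sZ_{C,\OO^{\oplus r},\ns}(\nq)=[r]!\ \frac{\sK_r(x_1,\dots,x_r)}{\prod_{a<b}\eta(x_a/x_b)}\ \prod_{1\leqslant i\leqslant j\leqslant l}\ \prod_{a=s_j}^{s_{j+1}-1}\zeta\bigl(\LL^{a-s_i}q_i\cdots q_j\bigr).
\]
For the ordinary Quot scheme, with $k=r-s$, this becomes
\[
\sum_{d\geqslant0}\,[\Quot_C(\OO^{\oplus r},s,d)]\,t^d=\qb rk\sum_{j=0}^k\qb kj\prod_{i=0}^{j-1}\frac{t\,P(\LL^i)}{(1-\LL^{k-1-i}t)(1-\LL^{s+1+i}t)}.
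\]
The rational cohomology of $\Quot_C(\OO^{\oplus r},\ns,\nd)$ is pure, so these formulas give its Betti and Hodge numbers.
\end{thm}

Now let $G$ be a split, simply connected semisimple group, with Langlands dual Lie algebra $\dg$. The degree of a map $C\to G/B$ is a nonnegative combination $\mu$ of simple coroots of $G$, that is, of simple roots of $\dg$. Let $|\mu|$ be the sum of its coefficients.

\begin{thm}[Section~\ref{sec:G}]\label{C}
Let $C$ be an elliptic curve over $\FF_q$ with Frobenius eigenvalues $u,v$. Assume that the characteristic is large enough in terms of the root system of $G$. Then
\[
\sum_\mu\,\bigl|\Mor_\mu(C,G/B)(\FF_q)\bigr|\,q^{-|\mu|}x^\mu=\bigl|(G/B)(\FF_q)\bigr|\cdot\frac{\sK_{\dg}(x)}{\prod_{\alpha>0}\eta(x^\alpha)},
\]
where $\alpha$ runs over the positive roots of $\dg$ and the right hand side is expanded in the $x^\alpha$. For a complex elliptic curve the same identity holds for Hodge--Deligne polynomials, with $q=uv$.
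\end{thm}

The proofs of Theorems~\ref{A} and \ref{B} use stratifications. The only fact about $\sK_r$ that they need is a recursion of Garbali and Zinn-Justin \cite{GZ}. Theorem~\ref{C} rests on the geometric Langlands theorem, in the form given in the preprint of Gaitsgory and Raskin \cite{GR}, and on Ginzburg's work on the isospectral commuting variety \cite{Gi}. Its key step compares two actions of the Weyl group (Lemma~\ref{lem:compare}).

\subsection{Relation with earlier work}

\subsubsection{Hall algebras}
Over a finite field, hyperquot partition functions are Eisenstein series, or products in the Hall algebra of the curve \cite{Ka}. Proposition~\ref{prop:green} is a motivic form of Green's formula \cite{Gr}, and Proposition~\ref{prop:whit} is modelled on the Casselman--Shalika formula \cite{CS}.

The Hall algebra of an elliptic curve was described by Burban and Schiffmann \cite{BS}, and Schiffmann and Vasserot related it to Cherednik algebras and Macdonald polynomials \cite{SV1}. Theorem~\ref{A} is an integral, motivic counterpart of that relation for individual bundles. Our proof is independent of theirs. It identifies the coefficients of \eqref{eq:Mn} with the generating series of double nested Hilbert schemes studied in \cite{GLMRS}.

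\subsubsection{Commuting varieties}
Garbali and Zinn-Justin computed $\sK_r$ assuming that the commuting scheme is Cohen--Macaulay, which Sempliner and Yang have since proved \cite{SY}. The idea that Eisenstein series correspond to $K$-theory classes on commuting varieties is due to Schiffmann and Vasserot \cite{SV2}. Ben-Zvi and Nadler developed Springer theory on an elliptic curve as a part of Langlands duality \cite{BN}, and Li, Nadler and Yun used duality in genus one to compute the invariant functions on the commuting stack \cite{LNY}. The new point in Theorem~\ref{C} is that the trivial bundle is matched with the full coordinate ring of the classical commuting variety.

\subsection{Conventions}
The ground field is $\CC$ until Section~\ref{sec:G}. We write $[n]=1+\LL+\dots+\LL^{n-1}$, and $[n]!$ and $\qb nk$ for the corresponding factorials and binomials. For a family of bundles over a variety $S$, the symbol $\int_S$ means that each hyperquot scheme is replaced by the total space of the relative one. As rational functions,
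\begin{equation}\label{eq:fe}
\zeta(t/\LL)=\zeta(1/t),\qquad \frac{\eta(t)}{\eta(1/t)}=\frac{\zeta(1/t)}{\zeta(t)},\qquad \eta(\LL^{-1})=0.
\end{equation}

\section{Flags in an extension}\label{sec:ext}

\subsection{The difference operator of a bundle}
A \emph{flag} in a coherent sheaf $E$ is a chain of subsheaves $0=F_0\subset F_1\subset\dots\subset F_m=E$. Its \emph{type} is $(\rho,e)$, where $\rho_j$ and $e_j$ are the rank and degree of $F_j/F_{j-1}$. Let $\Fl_{\rho,e}(E)$ be the scheme of such flags, and put
\[
Z_\rho(E)=\sum_e\,[\Fl_{\rho,e}(E)]\,z_1^{e_1}\cdots z_m^{e_m}.
\]
Taking $T_i=E/F_{m-i}$ identifies $Z_\rho(E)$ with $\sZ_{C,E,\ns}$, through
\begin{equation}\label{eq:dict}
s_i=\rho_{m-i+1}+\dots+\rho_m,\qquad z_1=1,\qquad z_j=q_{m+1-j}\cdots q_l.
\end{equation}
Write $\rho_{>j}=\sum_{i>j}\rho_i$, and similarly for other inequalities. Let $Y_\rho(E)$ be obtained from $Z_\rho(E)$ by substituting $z_j=\LL^{\rho_{>j}}y_j$. We define
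\[
\sD_E=\sum_\rho Y_\rho(E)\,\tau^\rho .
\]
A flag in $\OO$ consists of the first index $j$ with $F_j\neq0$, together with a chain of effective divisors. Hence $\sD_\OO=\sM_1$. Tensoring $E$ with a line bundle of degree $a$ multiplies $Y_\rho$ by $\LL^{a\sum_{i<j}\rho_i\rho_j}y^{a\rho}$. We denote the resulting operator by $\sD_E^{\langle a\rangle}$.

\subsection{Lifting flags}
Let $E'$ and $E''$ be bundles, with flags $F'$ and $F''$ of types $(\rho',e')$ and $(\rho'',e'')$. Define
\[
\cN=\ker\Bigl(\,\bigoplus_{i=1}^{m-1}\lHom(F''_i,E'/F'_i)\longrightarrow\bigoplus_{i=1}^{m-2}\lHom(F''_i,E'/F'_{i+1})\Bigr),
\]
where $(\phi_i)$ is sent to $(\phi_i-\phi_{i+1})$. This map is surjective, because the $F_i''$ are locally free. Riemann--Roch gives
\begin{equation}\label{eq:chi}
\chi(\cN)=\sum_i\chi(F_i'',F'_{i+1}/F'_i)=\sum_{i<j}(\rho''_ie'_j-\rho'_je''_i).
\end{equation}
Restriction defines a map $\nu\colon\lHom(E'',E')\to\cN$. It is surjective at the generic point, hence surjective on $H^1$.

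Fix a cover of $C$ by two affine open sets. Let $V\to\Ext^1(E'',E')$ be a linear surjection, lifted linearly to \v Cech cocycles. It defines a family of extensions $0\to E'\to E_\xi\to E''\to0$ indexed by $\xi\in V$.

\begin{lemma}\label{lem:lift}
The pairs $(\xi,F)$, where $F$ is a flag in $E_\xi$ meeting $E'$ in $F'$ and projecting onto $F''$, form a vector space of dimension $\dim V+\chi(\cN)$. It maps linearly onto the kernel of $V\to H^1(\cN)$. When the data vary in a flat family, these spaces form a vector bundle.
\end{lemma}

\begin{proof}
To give $F_i$ is to lift the inclusion $F_i''\subset E''$ to a map $F_i''\to E_\xi/F_i'$. The inclusion $F_i\subset F_{i+1}$ holds when consecutive lifts agree in $E_\xi/F'_{i+1}$. On each of the two open sets $E_\xi$ is split, so a compatible system of lifts is a section of $\cN$. The two sections glue when they differ by $\nu(\xi)$.

The pairs therefore form the kernel of a linear map $V\oplus\check C^0(\cN)\to\check C^1(\cN)$. This map is surjective because $V\to H^1(\cN)$ is. In a family $\cN$ is flat, being the kernel of a surjection of flat sheaves. The two-term complex above is then perfect, with fibrewise cohomology in degree zero only.
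\end{proof}

\begin{prop}\label{prop:green}
One has
\[
\LL^{-\dim V}\int_V\sD_{E_\xi}=\LL^{\rk E''\deg E'}\,\sD_{E''}\sD_{E'}.
\]
In particular, if $\Ext^1(E'',E')=0$, the right hand side is $\sD_{E''\oplus E'}$.
\end{prop}

\begin{proof}
Stratify the pairs $(\xi,F)$ by the Hilbert polynomials of the sheaves $E_\xi/(E'+F_i)$. On a reduced stratum these sheaves are flat. So the stratum is the vector bundle of Lemma~\ref{lem:lift} over the reduction of $\Fl_{\rho',e'}(E')\times\Fl_{\rho'',e''}(E'')$. The class of this product enters the left hand side with weight $\LL^{\chi(\cN)}z^{e'+e''}$. By \eqref{eq:chi}, this weight equals
\[
\LL^{\rk E''\deg E'}\prod_j\bigl(\LL^{\rho''_{>j}}y_j\bigr)^{e''_j}\prod_j\bigl(\LL^{\rho'_{>j}}\cdot\LL^{-\rho''_j}y_j\bigr)^{e'_j},
\]
which is its weight on the right hand side.
\end{proof}

\section{Macdonald operators}\label{sec:mac}

\subsection{Unipotent bundles}
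Let $\beta$ be a cocycle spanning $H^1(\OO)$. For a nilpotent matrix $N$, let $U_N$ be the bundle with transition function $\exp(\beta N)$. This gives an equivalence between nilpotent endomorphisms and iterated extensions of $\OO$, by \cite{At}. Subsheaves of $U_N$ of degree zero correspond to $N$-stable subspaces. If $N$ has Jordan type $\mu$, the affine paving of the variety of $N$-stable flags \cite{HS} gives
\begin{equation}\label{eq:HL}
\sum_\rho\,[\Fl_{\rho,0}(U_\mu)]\,X^\rho=\widetilde H_\mu(X_1,\dots,X_m).
\end{equation}
The Schur expansion of the $\widetilde H_\mu$ is triangular, with powers of $\LL$ on the diagonal. So they form a basis of the symmetric functions over $\ZZ[\LL^{\pm1}]$.

The coefficients of \eqref{eq:Mn}, evaluated at $y_{m+1-i}=\LL^{-\lambda_i}v^i$, are those of the Pieri rule for $e_nP_\lambda(X;\LL,v)$; see \cite[Ch.~VI, \S6]{Ma}. These points are Zariski dense, so the $\sM_n$ commute.

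\subsection{A Whittaker integral}
Let $\fn$ be the space of strictly upper triangular $n\times n$ matrices. Let $\psi$ be the function on $\mathbb A^1$ with $\psi(0)=1$, $\psi(1)=-1$ and $\psi=0$ elsewhere. It plays the role of an additive character: for a linear form $\ell$ on a vector space $V$, the integral of $\psi\circ\ell$ is $[V]$ if $\ell=0$, and is zero otherwise.

\begin{prop}\label{prop:whit}
One has
\[
\LL^{-\binom n2}\int_{N\in\fn}\ \prod_{a=1}^{n-1}\psi(N_{a,a+1})\ \sD_{U_N}=\sM_n.
\]
If $\lambda$ is a partition of $n$ and the factors with $a=\lambda_1,\lambda_1+\lambda_2,\dots$ are omitted, the integral is $\Phi(e_\lambda)$.
\end{prop}

\begin{proof}
The bundle $U_N$ has a filtration with $n$ quotients equal to $\OO$. A flag in $U_N$ induces flags $F^{(1)},\dots,F^{(n)}$ in these quotients.

\emph{Step 1: integrating over the last column.} Fix the upper left block $N'$ of size $n-1$, a flag $F'$ in $E'=U_{N'}$, and the flag $F''=F^{(n)}$ in $E''=\OO$. The space $V$ of last columns surjects onto $H^1(E')$, as it does so on each graded piece. The form $N_{n-1,n}$ on $V$ is induced by $H^1(\theta)$, where $\theta\colon E'\to\OO$ is the top quotient. By Serre duality, this form vanishes on the space of Lemma~\ref{lem:lift} if and only if $\theta$ factors through $\nu\colon E'\to\cN$.

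Let $j$ be the first index with $F_j''\neq0$. Generically $\nu$ is the projection onto $E'/F'_j$. A local map $\phi\colon F_i''\to F'_{i+1}$ defines a section of $\cN$, with components $\phi|_{F''_k}$ for $k\leqslant i$ and $0$ for $k>i$. Such sections generate $\cN$. So $\theta$ factors through $\nu$ exactly when it kills $F'_j$ and takes regular values on these generators. This says that $\theta(F'_{i+1})\subset F_i''$ for all $i$.

Repeating the argument column by column, we find that the integral is the part of $\sD_\OO^{\,n}$ contributed by the sequences of flags with
\begin{equation}\label{eq:interlace}
F^{(a)}_{i+1}\subset F^{(a+1)}_i\qquad\text{for all }a,i.
\end{equation}
Here $F^{(n)}$ belongs to the leftmost factor. Omitting $\psi(N_{a,a+1})$ removes the condition for that $a$. So the second assertion follows from the first.

\emph{Step 2: summing over the sequences.} Let $j_a$ be the first index at which $F^{(a)}$ is nonzero. By \eqref{eq:interlace} we have $j_1>\dots>j_n$. Fix the set $J=\{j_1,\dots,j_n\}$, and write $F_i^{(a)}=\OO(-D_{a,i})$ for $i\geqslant j_a$. The conditions on these effective divisors are
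\[
D_{a,m}=0,\qquad D_{a,i}\geqslant D_{a,i+1},\qquad D_{a,i+1}\geqslant D_{a+1,i}.
\]
They force $D_{a,i}=0$ for $i>m-a$. The weight of $F^{(a)}$ is $\prod_i(y_{i+1}/y_i)^{\deg D_{a,i}}$. The shifts standing to its left do not change it, since they have indices smaller than $j_a$.

Place $D_{a,i}$, for $j_a\leqslant i\leqslant m-a$, in row $n+1-a$ and column $m+1-a-i$. We obtain a Young diagram filled with divisors that increase weakly along rows and columns. This is a point of a double nested Hilbert scheme. The boxes of the diagram correspond to the pairs $j<i$ with $j\in J$ and $i\notin J$. The index $i$ of $D_{a,i}$ labels the diagonals, and the hook of the box $(j,i)$ meets each of the diagonals $j,\dots,i-1$ once.

For divisors supported at one point, Gansner's hook formula for reverse plane partitions \cite{Ga} gives the series $\prod(1-y_i/y_j)^{-1}$. The global series is its $[C]$-th power in the power structure of the Grothendieck ring; see \cite[\S5]{GLMRS}. This is $\prod\zeta(y_i/y_j)$, the coefficient in \eqref{eq:Mn}.
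\end{proof}

\subsection{The partition function}
By \cite{At}, a bundle with integral Harder--Narasimhan slopes has the form $E=\bigoplus_{i=1}^nL_i\otimes U_{\mu^i}$. Here the $L_i$ are pairwise non-isomorphic line bundles, of degrees $a_1\leqslant\dots\leqslant a_n$.

\begin{theorem}\label{thm:mac}
For $E$ as above,
\begin{equation}\label{eq:general}
\sD_E=\LL^{\sum_{i<j}|\mu^i||\mu^j|a_j}\ \Phi(\widetilde H_{\mu^1})^{\langle a_1\rangle}\cdots\Phi(\widetilde H_{\mu^n})^{\langle a_n\rangle}.
\end{equation}
In particular, each $\sZ_{C,E,\ns}$ is rational, with coefficients in $\ZZ[u+v,(uv)^{\pm1}]$.
\end{theorem}

\begin{proof}
For $i<j$ we have $\Ext^1(L_i\otimes U_{\mu^i},L_j\otimes U_{\mu^j})=0$. By Proposition~\ref{prop:green}, it suffices to show that $\sD_{U_\mu}=\Phi(\widetilde H_\mu)$.

Stratify $\fn$ by Jordan type. On each stratum, $N$ can be put in Jordan form Zariski locally. So Proposition~\ref{prop:whit} gives
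\[
\Phi(e_\lambda)=\sum_\mu c_{\lambda\mu}\sD_{U_\mu},
\]
with $c_{\lambda\mu}\in\cM$ independent of $m$. All these operators have coefficients that are power series in the ratios $y_{i+1}/y_i$. Set the ratios to zero and replace $\tau$ by $X$. By \eqref{eq:HL} we obtain $e_\lambda=\sum_\mu c_{\lambda\mu}\widetilde H_\mu$ in any number of variables. Hence $(c_{\lambda\mu})$ is the transition matrix between two bases over $\ZZ[\LL^{\pm1}]$. Inverting it proves the claim.
\end{proof}

\section{The trivial bundle}\label{sec:triv}

\subsection{A Hecke recursion}
Write $Y_\rho=Y_\rho(\OO^{\oplus r})$, where $r=\sum_j\rho_j$. By Theorem~\ref{thm:mac} we may compute in the field $\mathbb Q(u,v,y_1,\dots,y_m)$. Consider the strings
\[
S_j=(y_j,\ \LL^{-1}y_j,\ \dots,\ \LL^{1-\rho_j}y_j).
\]
Let $(x_1,\dots,x_r)$ be the concatenation of $S_m,\dots,S_1$, in this order. Under \eqref{eq:dict} these are the variables of Theorem~\ref{B}. Let $p_j$ be the last entry of $S_j$, and let $\epsilon_j$ be the $j$-th unit vector.

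\begin{prop}\label{prop:hecke}
For $r\geqslant1$ one has
\[
(x_1+\dots+x_r)\,Y_\rho=[r]\sum_{j:\,\rho_j>0}p_j\,Y_{\rho-\epsilon_j}\prod_{i>j}\zeta\bigl(\LL^{-\rho_i}y_i/p_j\bigr).
\]
\end{prop}

\begin{proof}
Put $E=\OO^{\oplus r}$ and fix $o\in C$. Consider pairs consisting of a class $\xi\in\Ext^1(\OO_o,E)$ and a flag $F^+$ in $E_\xi$. Such a pair determines the flag $F=F^+\cap E$ and the first index $j$ with $F_j^+\neq F_j$. For $i\geqslant j$ the sheaf $F_i^+$ is a pushout of $F_j^+$. So the remaining datum is an element of $\Ext^1(\OO_o,F_j)$, and
\[
\int_\xi Z_\rho(E_\xi)=\sum_jz_j\LL^{\rho_{\leqslant j}}Z_\rho(E).
\]
A flag $F^+$ in $E_0=E\oplus\OO_o$ can also be described in another way. It is given by its image $F$ in $E$, the first index $j$ with $\OO_o\subset F_j^+$, and the map $F_{j-1}\to\OO_o$ with graph $F^+_{j-1}$. Hence $Z_\rho(E_0)=\sum_jz_j\LL^{\rho_{<j}}Z_\rho(E)$.

The nonzero classes $\xi$ form one $\mathrm{GL}_r$-orbit, on which $E_\xi\cong\OO^{\oplus r-1}\oplus\OO(o)$. Subtracting, we find
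\[
(\LL^r-1)\,Y_\rho\bigl(\OO^{\oplus r-1}\oplus\OO(o)\bigr)=\LL^r\sum_jy_j(1-\LL^{-\rho_j})\,Y_\rho=\LL^{r-1}(\LL-1)\sum_ax_a\,Y_\rho .
\]
Since $H^1(\OO(o))=0$, Proposition~\ref{prop:green} gives $\sD_{\OO^{\oplus r-1}\oplus\OO(o)}=\LL^{r-1}\sD_{\OO^{\oplus r-1}}\sM_1^{\langle1\rangle}$. Substituting this proves the claim.
\end{proof}

\subsection{The commuting scheme}
Garbali and Zinn-Justin \cite[Theorems 2 and 3]{GZ} proved the following recursion, under the Cohen--Macaulay hypothesis established in \cite{SY}. In our notation their shuffle kernel is $uv\,\eta$, and the recursion reads
\begin{equation}\label{eq:GZ}
(x_1+\dots+x_r)\,\sK_r=\sum_{b=1}^rx_b\,\sK_{r-1}(x_1,\dots,\widehat{x_b},\dots,x_r)\prod_{a\neq b}\eta(x_a/x_b),\qquad\sK_0=1.
\end{equation}

\begin{theorem}\label{thm:trivial}
One has $Y_\rho=[r]!\,\sK_r(x)\,\Pi_\rho$, where
\[
\Pi_\rho=\frac{\prod_{j<i}\prod_{t\in S_j}\zeta(\LL^{-\rho_i}y_i/t)}{\prod_{a<b}\eta(x_a/x_b)}.
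\]
Under \eqref{eq:dict}, this is the first formula of Theorem~\ref{B}.
\end{theorem}

\begin{proof}
We use induction on $r$. Suppose that $p_j=x_b$. By \eqref{eq:fe},
\begin{align*}
\frac{\Pi_\rho}{\Pi_{\rho-\epsilon_j}}
&=\frac{\prod_{i>j}\zeta(\LL^{-\rho_i}y_i/p_j)}{\prod_{a<b}\eta(x_a/x_b)\prod_{a>b}\eta(x_b/x_a)}\ \prod_{a>b}\frac{\zeta(\LL^{-1}x_b/x_a)}{\zeta(x_b/x_a)}\\
&=\frac{\prod_{i>j}\zeta(\LL^{-\rho_i}y_i/p_j)}{\prod_{a\neq b}\eta(x_a/x_b)}.
\end{align*}
So the $j$-th term in Proposition~\ref{prop:hecke} is $[r]!\,\Pi_\rho$ times the $b$-th term in \eqref{eq:GZ}. If $x_b$ is not the last entry of a string, the $b$-th term in \eqref{eq:GZ} vanishes, because $\eta(x_{b+1}/x_b)=\eta(\LL^{-1})=0$. This proves the formula.

For the last assertion, note that $t=\LL^{-c}y_j$ gives $\LL^{-\rho_i}y_i/t=\LL^{c+\rho_{j+1}+\dots+\rho_{i-1}}z_i/z_j$.
\end{proof}

\subsection{Ordinary Quot scheme}
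Take $m=2$ and $y=y_2/y_1$. For $\rho=(k,s)$ we have $y=\LL^sq_1$.

\begin{theorem}\label{thm:quot}
One has $Y_{(k,s)}=\qb{k+s}kf_{k,s}$, where
\[
f_{k,s}=\sum_{j=0}^k\qb kj\prod_{i=0}^{j-1}\frac{\LL^{-s}y\,P(\LL^i)}{(1-\LL^{k-s-1-i}y)(1-\LL^{i+1}y)}.
\]
\end{theorem}

\begin{proof}
The case $k=0$ is clear. For $k\geqslant1$ put $w=\LL^{k-s-1}y$. By Proposition~\ref{prop:hecke} it suffices to check that
\begin{equation}\label{eq:rec}
\LL^{-k}[k]\bigl(\zeta(w)f_{k-1,s}-f_{k,s}\bigr)+\LL^{-s}y\,[s]\bigl(f_{k,s-1}-f_{k,s}\bigr)=0.
\end{equation}
Write the $j$-th product in $f_{k,s}$ as $(1-\LL w)b_j$, and set $\Sigma=\sum_j\qb{k-1}jb_{j+1}$. The $j$-th product in $f_{k,s-1}$ is $(\LL^j-\LL w)b_j$. Therefore
\[
f_{k,s-1}-f_{k,s}=(\LL^k-1)\Sigma.
\]
Next, use the identity $P(w)=(1-\LL^{-j}w)(1-\LL^{j+1}w)+\LL^{-j}wP(\LL^j)$. It shows that $\zeta(w)$ times the $j$-th product in $f_{k-1,s}$ is
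\[
\frac{P(w)}{1-\LL^{-j}w}\,b_j=(1-\LL^{j+1}w)b_j+(\LL^{k-1-j}-\LL^{s+1}w)b_{j+1}.
\]
Summing with the two Pascal rules
\[
\qb kj=\qb{k-1}j+\LL^{k-j}\qb{k-1}{j-1}=\LL^j\qb{k-1}j+\qb{k-1}{j-1}
\]
gives $\zeta(w)f_{k-1,s}-f_{k,s}=-\LL w(\LL^s-1)\Sigma$. Equation \eqref{eq:rec} follows.
\end{proof}

\begin{example}\label{ex:reducible}
The class of $\Quot_C(\OO^{\oplus3},1,2)$ is
\[
[\mathbb P^2]\,[C]\,\bigl(1+\LL+2\LL^2+2\LL^3-(u+v)\LL\bigr).
\]
The leading coefficient shows two components of dimension $6$. One consists of constant maps with two base points. The other is the closure of the locus of double covers of lines.
\end{example}

\subsection{Purity}

\begin{theorem}\label{thm:pure}
For $Q=\Fl_{\rho,e}(\OO^{\oplus r})$, the Hodge structure $H^i(Q,\mathbb Q)$ is pure of weight $i$.
\end{theorem}

\begin{proof}
Let $X$ be the space of triples consisting of a complete flag in $\CC^r$, a nilpotent matrix $N$ preserving it, and a point of $\Fl_{\rho,e}(U_N)$. Put $d=\binom r2$. By the decomposition theorem, the direct image of $\mathbb Q$ under the Springer resolution has a summand $\mathbb Q(-d)[-2d]$ supported at $N=0$. By base change and the projection formula, $H^i(Q)(-d)$ is a summand of $H_c^{i+2d}(X)$.

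Stratify $X$ first by the Schubert cell of the complete flag, and then by the types of the flags $F^{(1)},\dots,F^{(r)}$ induced in $\OO$. By semicontinuity of Hilbert polynomials, the strata are the successive differences of a filtration by closed subsets. By Lemma~\ref{lem:lift}, each stratum is an iterated bundle of affine spaces over a product of symmetric powers of $C$. Its compactly supported cohomology is therefore pure, and the long exact sequences show the same for $X$.
\end{proof}

\section{Flag varieties of arbitrary type}\label{sec:G}

\subsection{Setup}
We now work over $\FF_q$, with sheaves of $\overline{\mathbb Q}_\ell$-vector spaces, and we identify $\overline{\mathbb Q}_\ell$ with $\CC$. Let $T\subset B$ be a maximal torus and $W$ the Weyl group. Put
\[
H=H^1(C_{\overline{\FF}_q}),\qquad A=\mathrm{Pic}^0(C)\otimes X_*(T),\qquad S=\CC[H\otimes\dt].
\]
Let $\fm\subset S$ be the ideal of the origin. Each component of $\Bun_T$ is isomorphic to $A\times BT$.

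Let $\Eis$ be $*$-pullback followed by $!$-pushforward along $\Bun_T\leftarrow\Bun_B\to\Bun_G$. A sheaf on $A$ is regarded, by pullback, as a sheaf on the degree zero component of $\Bun_T$. Let $n_\mu(E)$ be the number of $B$-reductions of degree $\mu$ of a $G$-bundle $E$. For the trivial bundle this is $|\Mor_\mu(C,G/B)(\FF_q)|$. We write
\[
\langle f,g\rangle=\sum_Ef(E)g(E)/|\Aut E|.
\]
The proof uses three known results.

\subsubsection{Elliptic Springer theory}
See \cite{BN,FGL}. In large characteristic the statements also follow from those in characteristic zero by spreading out.

The map $\Bun_B^0\to\Bun_G^{\mathrm{ss}}$ is proper, small and generically a $W$-cover. The direct image of the constant sheaf on $\Bun_G^{\mathrm{ss}}\times A$ is $W$-equivariant. This gives functorial isomorphisms $\Eis(w^*\mathcal F)\cong\Eis(\mathcal F)$ for sheaves $\mathcal F$ on $A$.

The map $N\mapsto\exp(\beta N)$ identifies the nilpotent cone modulo $G$ with the stack of unipotent bundles. It takes the Springer sheaf, with its $W$-action, to $\Eis$ of the skyscraper at $0\in A$. Let $Q_w$ be the trace of $w\Fr$ on this sheaf, a Green function. The sign representation occurs only in the top cohomology of the fibre over $N=0$. Hence
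\begin{equation}\label{eq:delta}
\frac1{|W|}\sum_w\sgn(w)\,Q_w=q^{\dim G/B}\,\mathbf 1_{\mathrm{triv}}.
\end{equation}

\subsubsection{The isospectral commuting variety}
See \cite[\S\S1.3--1.6]{Gi}. Let $\cR$ be the coordinate ring of the normalisation of the isospectral commuting variety in $(H\otimes\dg)\times(H\otimes\dt)$. It carries an action of $\check G\times W\times\langle\Fr\rangle$, and $\cR^{\check G}=S$. The ring $\cR^W$ is the normalisation of $\CC[\mathfrak C_{\dg}]$, so it equals that ring by \cite{SY}.

Consider the derived zero locus of the $\dn$-valued commutator on $\check G\times_{\check B}(H\otimes\db)$. Ginzburg proved that its derived global functions are $\cR$, concentrated in degree zero.

Let $\sR_w(x)$ be the $K$-polynomial of $\cR$ over $\CC[H\otimes\dg]$, computed with traces of $w\Fr$. Then
\begin{equation}\label{eq:R}
\sK_{\dg}=\frac1{|W|}\sum_w\sR_w,\qquad \sR_1=\sum_{w\in W}\ \prod_{\alpha>0}\eta(x^{w\alpha}).
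\end{equation}

\subsubsection{Geometric Langlands}
See \cite[Introduction, \S1 and \S9]{GR}. There is a fully faithful functor
\[
\Lang\colon\mathrm{Shv}_{\mathrm{Nilp}}(\Bun_G)\longrightarrow\mathrm{IndCoh}_{\mathrm{Nilp}}(\LS_{\check G}),
\]
where $\LS$ denotes local systems with restricted variation. It commutes with Frobenius, and it takes the vacuum Whittaker coefficient to global sections. Up to shifts, it takes $\Eis$ to class field theory for $T$ followed by $\Eis^{\mathrm{spec}}$, which is pullback and pushforward along $\LS_{\check T}\leftarrow\LS_{\check B}\to\LS_{\check G}$.

We spell this out near the trivial local system. The constant sheaf on $C$ generates the derived category of representations of the vector group $H^*$. For a group $K$ with Lie algebra $\mathfrak k$, let $Z_{\mathfrak k}$ be the derived zero locus of the commutator $H\otimes\mathfrak k\to\wedge^2H\otimes\mathfrak k$. The component of $\LS_K$ through the trivial local system is then the completion of $Z_{\mathfrak k}/K$ along the nilpotent pairs. Frobenius acts through $H$.

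Class field theory takes unipotent local systems on $A$ to finite length $S$-modules. Let $\cL_n$ correspond to $S/\fm^n$, and put $\cS_n=\Eis(\cL_n)$ and $\cS=\cS_1$. The group $\Gamma=W\times\langle\Fr\rangle$ acts on the inverse system $(\cS_n)$, semilinearly over $S$. By Ginzburg's theorem, the complex of $\check G$-equivariant $\CC[H\otimes\dg]$-modules underlying $\Lang(\cS_n)$ is, up to a fixed shift,
\begin{equation}\label{eq:Rn}
\cR\otimes^{\mathbf L}_SS/\fm^n.
\end{equation}
Let $\cP$ be the bounded coherent complex on $Z_{\dg}/\check G$ underlying $\Lang(\cS)$. It inherits an action of $\Gamma$ from $\cS$. For $\gamma=w\Fr$, let $\sK(\cP,\gamma)$ be its $K$-polynomial over $\CC[H\otimes\dg]$ for this action.

\subsection{Two actions of the Weyl group}

\begin{lemma}\label{lem:compare}
There is a constant $c\neq0$ such that, for all $\gamma=w\Fr$,
\[
\sK(\cP,\gamma)=c\,\sgn(w)\,|A^\gamma|\,\sR_w.
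\]
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, write $\gamma'$ for its action on \eqref{eq:Rn} transported from $\cS_n$. Keep the letter $\gamma$ for the action coming from $\cR$.

\emph{Step 1: the actions differ by a character.} On cohomology in degree zero, $\gamma'\gamma^{-1}$ is a compatible system of automorphisms of the $\cR/\fm^n\cR$. They are $\check G$-equivariant and linear over $\CC[H\otimes\dg]\otimes S$.

The ring $\cR$ is the normalisation of the image of this algebra. So the linear endomorphisms of $\cR$ are multiplications by elements of $\cR$, and the equivariant ones form $\cR^{\check G}=S$. Isotypic components of $\cR$ are finite over $S$. Taking an equivariant presentation of $\cR$ and using exactness of completion, we see that $\gamma'\gamma^{-1}$ is multiplication by a unit of the completion $\widehat S$. The value of this unit at the origin defines a character $\chi\colon\Gamma\to\CC^\times$.

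\emph{Step 2: the $K$-polynomial.} Let $\gamma=w\Fr$, and let $M$ be the multiplicity space in $\cR$ of an irreducible representation of $\check G$. The cone of the map from level $n+1$ to level $n$ of the system $M\otimes^{\mathbf L}S/\fm^n$ is a shift of $(M\otimes^{\mathbf L}\CC)\otimes\fm^n/\fm^{n+1}$. This is compatible with $\gamma'$.

The eigenvalues on $\fm^n/\fm^{n+1}$ have absolute value $q^{-n/2}$. Hence each generalised eigenspace of $\gamma'$ in the system is eventually constant. By the Artin--Rees lemma the higher Tor groups form pro-zero systems, so the stable eigenspaces lie in degree zero. There Step 1 applies. Letting $n\to\infty$, we get an identity of formal sums of eigenvalues,
\[
\ch_{\gamma'}(M\otimes^{\mathbf L}\CC)\cdot\ch_\gamma S=\ch_{\chi(\gamma)\gamma}M.
\]
This holds for every $M$. Since $|A^\gamma|=\det(1-uw)\det(1-vw)$, with determinants taken on $\dt$, it follows that
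\[
\sK(\cP,\gamma)=\pm\chi(\gamma)\det(1-w/u)\det(1-w/v)\,\sR_w=\pm\chi(\gamma)\,q^{-\dim T}|A^\gamma|\,\sR_w.
\]
The sign comes from the fixed shift in \eqref{eq:Rn}.

\emph{Step 3: the character.} The global sections of $\cP$ are $(\cR\otimes^{\mathbf L}_S\CC)^{\check G}=\CC$. So the Whittaker coefficient of $\cS$ is a line on which $W$ acts by $\chi$.

Let $s$ be a simple reflection, with minimal parabolic subgroup $P_s\supsetneq B$. By smallness, the $s$-invariant summand of $\cS$ is the direct image of the constant sheaf on the stack of degree zero semistable $P_s$-bundles. Let $\fn$ be the nilradical of $\mathrm{Lie}\,B$. The Whittaker coefficient of this summand is dual to the equivariant compactly supported cohomology of
\[
\{(N,\mathfrak p):\ \mathfrak p\in G/P_s,\ N\in\fn\cap\mathfrak p\},
\]
with coefficients in the Artin--Schreier sheaf of a nondegenerate character of $\fn$.

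By the Bruhat decomposition, $\mathfrak p$ is conjugate under the unipotent radical of $B$ to a parabolic containing $\mathrm{Lie}\,T$. That parabolic is not a Borel subalgebra, so it contains a simple root space. The character is therefore nonzero on every $\fn\cap\mathfrak p$, and the cohomology vanishes. Thus $\chi(s)=-1$ for all $s$, and $\chi|_W=\sgn$.
\end{proof}

\subsection{Two computations of a trace}
Consider the component $A\times BT$ of $\Bun_T$ that underlies reductions of degree $\mu$ to the opposite Borel subgroup. Let $\cE_\mu$ be $\Eis$ of the $!$-pushforward of the constant sheaf along $A\to A\times BT$. We write $\doteq$ for equality up to a nonzero factor that may depend on $\mu$ but not on $w$.

\begin{lemma}\label{lem:aut}
For $\gamma=w\Fr$ one has $\tr\bigl(\gamma,\RHom(\cE_\mu,\cS)\bigr)\doteq|A^\gamma|\,\langle Q_w,n_\mu\rangle$.
\end{lemma}

\begin{proof}
For a character $\theta$ of $A^\gamma$, let $\cL_\theta$ be the rank one local system on $A$ given by the Lang isogeny. Let $f_\theta$ be the trace function of $\gamma$ on $\Eis(\cL_\theta)$. The Lefschetz formula on $A$ gives $\sum_\theta f_\theta=|A^\gamma|\,Q_w$.

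By hyperbolic localisation, in the form of the second adjointness theorem of Drinfeld and Gaitsgory \cite{DG}, the right adjoint of $\Eis$ is the compactly supported constant term along the opposite Borel subgroup. So $\RHom(\cE_\mu,\Eis(\cL_\theta))$ is, up to shift and twist, the cohomology of $A$ with coefficients in that constant term. By the Lefschetz formula its trace is $\langle f_\theta,n_\mu\rangle$, up to a nonzero factor independent of $w$ and $\theta$.

If $\theta\neq1$, then $\cL_\theta$ is geometrically nontrivial. In that case $\Lang$ takes the two objects to different components of $\LS_{\check G}$, and the complex vanishes. Only $\theta=1$ remains.
\end{proof}

\begin{lemma}\label{lem:spec}
For $\gamma=w\Fr$ one has
\[
\tr\bigl(\gamma,\RHom(\cE_\mu,\cS)\bigr)\doteq\text{the coefficient of }x^\mu\text{ in }\ \frac{\sK(\cP,\gamma)}{\prod_{\alpha>0}\eta(x^\alpha)}.
\]
\end{lemma}

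\begin{proof}
Let $Z'$ be the derived zero locus of the commutator $H\otimes\dn\to\wedge^2H\otimes\db$, and let $p\colon Z'/\check B\to Z_{\dg}/\check G$ be the natural proper map. Up to shift, $\Lang(\cE_\mu)$ is $p_*$ of the line bundle attached to $\mu$. It is coherent, with nilpotent singular support.

\emph{Step 1: replacing $\Lang(\cS)$ by $\cP$.} These two ind-coherent sheaves are $\Eis^{\mathrm{spec}}$ of the skyscraper at the origin of $Z_{\dt}$, viewed first as a quasi-coherent and then as a coherent sheaf. We use the cohomological operators $\Sym(\mathfrak k[-2])$ on $Z_{\mathfrak k}$, whose support defines singular support \cite{AG}.

The cone of the map between the two skyscrapers is a finite extension of objects on each of which some $f\in(\Sym\dt)^W$ of positive degree is invertible. The corresponding invariant $\tilde f\in(\Sym\dg)^{\check G}$ is congruent to $f$ modulo $\dn$. The operators in $\dn$ are locally nilpotent on any sheaf pulled back from $Z_{\dt}$. Hence $\tilde f$ is invertible on $\Eis^{\mathrm{spec}}$ of such an object. On the other hand, $\tilde f$ is nilpotent on $\Lang(\cE_\mu)$. So there are no maps from $\Lang(\cE_\mu)$ to the cone, and
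\[
\RHom(\cE_\mu,\cS)=\RHom(\Lang(\cE_\mu),\cP).
\]
This identification is $\Gamma$-equivariant, since $\Lang(\cS)\to\cP$ is a truncation map.

\emph{Step 2: the character.} By adjunction, the right hand side is a $\check T$-weight space in the $\dn$-cohomology of the sections of $p^!\cP$. Choose signs so that $\dn^*$ and $\dg/\db$ have weights $x^\alpha$ with $\alpha>0$, and put $\kappa=\prod_{\alpha>0}x^\alpha$. Starting from $\sK(\cP,\gamma)$, the character acquires four factors.
\begin{itemize}
\item The dualising sheaf of $\check G/\check B$ gives $\pm\kappa^{-1}$.
\item The $!$-restriction to $H\otimes\dn\subset H\otimes\dg$, followed by taking sections, gives a constant times $\kappa^2\prod_\alpha(1-x^\alpha/u)^{-1}(1-x^\alpha/v)^{-1}$.
\item Passing from equations in $\dg$ to equations in $\db$ applies $\RHom(\CC,-)$ over the exterior algebra on $(\wedge^2H\otimes\dg/\db)^*$. The Koszul resolution gives $\prod_\alpha(1-qx^\alpha)^{-1}$.
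\item The $\dn$-cohomology gives $\prod_\alpha(1-x^\alpha)$.
\end{itemize}
After restriction to $H\otimes\dn$, all weight spaces involved are finite dimensional, so the computation is valid term by term. The product of the four factors is a nonzero constant times $\prod_\alpha\eta(x^\alpha)^{-1}$.

It remains to identify the weight. Depending on the conventions for the Borel subgroups and for class field theory, it is $\pm\mu$ or $\pm w_0\mu$, where $w_0$ is the longest element. For $w=1$ the series is supported in the positive cone, by Lemma~\ref{lem:compare} and \eqref{eq:R}. The trace is nonzero for some positive $\mu$, by Lemma~\ref{lem:aut}. So the weight is $\mu$ or $-w_0\mu$. These give the same coefficient, because the pinned automorphism $-w_0$ of $\dg$ preserves each $\sR_w$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Let $r_{w,\mu}$ be the coefficient of $x^\mu$ in $\sR_w/\prod_{\alpha>0}\eta(x^\alpha)$. Lemmas~\ref{lem:compare}, \ref{lem:aut} and \ref{lem:spec} give constants $c_\mu\neq0$ such that
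\begin{equation}\label{eq:main}
\langle Q_w,n_\mu\rangle=c_\mu\sgn(w)\,r_{w,\mu}\qquad\text{for all }w\in W.
\end{equation}
We find $c_\mu$ from the case $w=1$. Pairing with $Q_1$ takes the constant term of the Eisenstein series at the trivial $T$-bundle. The Gindikin--Karpelevich formula for function fields \cite{Ha} gives
\[
|T(\FF_q)|\sum_\mu\langle Q_1,n_\mu\rangle\,q^{-|\mu|}x^\mu=\sum_{w\in W}\ \prod_{\alpha>0,\ w\alpha<0}\frac{\zeta(x^\alpha)}{\zeta(x^\alpha/q)}=\frac{\sR_1}{\prod_{\alpha>0}\eta(x^\alpha)}.
\]
The second equality uses \eqref{eq:fe} and \eqref{eq:R}. Thus $c_\mu=q^{|\mu|}/|T(\FF_q)|$ whenever $\langle Q_1,n_\mu\rangle\neq0$.

If $\langle Q_1,n_\mu\rangle=0$, then $n_\mu$ vanishes on all unipotent bundles, because $Q_1$ is positive on them. By \eqref{eq:main} every $r_{w,\mu}$ is then zero, and we may use the same value of $c_\mu$.

Now multiply \eqref{eq:main} by $\sgn(w)$ and average over $W$. By \eqref{eq:delta} and \eqref{eq:R},
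\[
\frac{q^{\dim G/B}}{|G(\FF_q)|}\sum_\mu\bigl|\Mor_\mu(C,G/B)(\FF_q)\bigr|\,q^{-|\mu|}x^\mu=\frac1{|T(\FF_q)|}\cdot\frac{\sK_{\dg}(x)}{\prod_{\alpha>0}\eta(x^\alpha)}.
\]
Since $|G(\FF_q)|=q^{\dim G/B}\,|T(\FF_q)|\,|(G/B)(\FF_q)|$, this is the required identity.

Finally, the identity expresses $|\Mor_\mu(C,G/B)(\FF_q)|$ as a universal polynomial in $q^{\pm1}$ and $|C(\FF_q)|$. Spread a complex elliptic curve out over a finitely generated ring in which the small primes are inverted. By Katz's theorem \cite[Appendix]{HR}, virtual varieties with the same point counts over all finite fields to which this ring maps have the same Hodge--Deligne polynomial. This gives the statement over $\CC$.\qed

\end{document}
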